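\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\def\a{{\mathfrak a}}\def\b{{\mathfrak b}}\def\g{{\mathfrak g}}
\def\k{{\mathfrak k}}\def\l{{\mathfrak l}}\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}\def\p{{\mathfrak p}}\def\q{{\mathfrak q}}
\def\s{{\mathfrak s}}\def\t{{\mathfrak t}}\def\so{{\mathfrak{so}}}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}
\def\CA{{\cal A}}\def\CO{{\cal O}}\def\CP{{\cal P}}\def\CT{{\cal T}}
\def\Ga{\Gamma}\def\La{\Lambda}\def\bs{\backslash}
\def\cusp{{\rm cusp}}\def\mn{{\rm min}}\def\mx{{\rm max}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\ch}{ch}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
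\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Cusp forms in the cohomology of lattices\\ with analytic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deitmar and Hilgert expressed the multiplicity of a unitary principal series representation as the dimension of a cuspidal cohomology group, for split groups or generic parameters. We show that this group embeds into ordinary group cohomology, for lattices of any rank. Genericity is replaced by an explicit condition, which cannot be omitted. With larger coefficient modules both results hold for every irreducible unitary representation.

\medskip\noindent Mathematics Subject Classification: 11F75, 22E46
\end{abstract}

\section*{Introduction}
Let $G$ be a connected non-compact linear semisimple Lie group of real rank $r$, let $K$ be a maximal compact subgroup and $d=\dim G/K$. Let $\Ga\subset G$ be a lattice, assumed arithmetic if $G$ has compact factors. For $\pi\in\hat G$ we write $N_\Ga(\pi)$ and $N_{\Ga,\cusp}(\pi)$ for its multiplicities in $L^2(\Ga\bs G)$ and $L^2_\cusp(\Ga\bs G)$, and $\pi^\omega$ for its analytic vectors. For cocompact $\Ga$, Bunke and Olbrich \cite{BO1,BO2} related these multiplicities to $H^\bullet(\Ga,\pi^\omega)$. For torsion-free arithmetic $\Ga$ and an irreducible unitary principal series representation $\pi$, Deitmar and Hilgert \cite{DH} proved
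\begin{equation}\label{DH}
N_\Ga(\pi)=\dim H_\cusp^{d-r}(\Ga,\pi^\omega),
\end{equation}
provided $G$ is split or $\pi$ is generic.

Cuspidal cohomology is defined in terms of cusp forms. It maps to the cohomology of $\Ga$, with image $\tilde H_\cusp^\bullet$. In \cite{DH} it is shown that this map can have a kernel, and it is asked when it is injective. So for non-cocompact $\Ga$, formula (\ref{DH}) does not yet count classes of group cocycles. Theorems which do so are available for Fuchsian groups, by Lewis and Zagier \cite{LZ}, Bunke and Olbrich \cite{BO3}, and Bruggeman, Lewis and Zagier \cite{BLZ}. Recently Bruggeman, Choie, Miatello and Pohl \cite{BCMP} treated spherical cusp forms in real rank one, with semi-analytic coefficients. One consequence of our results is the following.

\begin{theorem}\label{list}
Suppose that each non-compact simple factor of $G$ is split, or locally isomorphic to ${\rm SO}(p,q)$ with $p+q$ odd, ${\rm SU}(n,1)$, ${\rm Sp}(n,1)$ or $F_{4(-20)}$. Then for every $\Ga$ and every irreducible unitary principal series representation $\pi$,
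$$
N_\Ga(\pi)=\dim H_\cusp^{d-r}(\Ga,\pi^\omega)=\dim\tilde H_\cusp^{d-r}(\Ga,\pi^\omega).
$$
\end{theorem}

Let $\pi=\pi_{\sigma,\nu}$ be unitarily induced from the minimal parabolic subgroup $P=MAN$. For an indivisible restricted root $\alpha$ let $\g^\alpha$ be the real simple Lie algebra generated by the root spaces of $\pm\alpha$. If $\g^\alpha\cong\so(2n+1,1)$ with $n\ge1$, let $(\sigma_1,\dots,\sigma_n)$ be the highest weight of $\sigma$ on the subalgebra $\so(2n)$. We say that $\pi$ has a \emph{resonance of order} $|\sigma_n|$ at $\alpha$ if
$$
\g^\alpha\cong\so(2n+1,1),\qquad\langle\nu,\alpha\rangle=0,\qquad\sigma_n\in\Z\smallsetminus\{0\}.
$$
Parameters which are generic in the sense of \cite{DH} have no resonance. Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $\pi$ be an irreducible unitary principal series representation without resonance. Then for every $\Ga$ and every $q$,
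\begin{equation}\label{binom}
\dim H_\cusp^{d-q}(\Ga,\pi^\omega)=\binom rq N_\Ga(\pi),
\end{equation}
and the map $H_\cusp^{d-r}(\Ga,\pi^\omega)\to H^{d-r}(\Ga,\pi^\omega)$ is injective.
\end{theorem}

Formula (\ref{DH}) is false without a hypothesis, see Section \ref{Klein}. The next theorem gives an obstruction, which for quasi-split groups, such as complex groups, is the only one.

\begin{theorem}\label{sharp}
Let $\pi$ be an irreducible unitary principal series representation.
\begin{enumerate}
\item[\rm(i)] If $\pi$ has a resonance of order one, there is a non-tempered $\pi'\in\hat G$ such that for every $\Ga$,
$$\dim H_\cusp^{d-r}(\Ga,\pi^\omega)\ge N_\Ga(\pi)+N_{\Ga,\cusp}(\pi').$$
Such $\pi$ exist for every $G$ not covered by Theorem \ref{list}.
\item[\rm(ii)] If $G$ is quasi-split and $\pi$ has no resonance of order one, then {\rm(\ref{binom})} holds.
\end{enumerate}
\end{theorem}

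All hypotheses on $\pi$ disappear if the coefficient module is enlarged.

\begin{theorem}\label{all}
For every $\pi\in\hat G$ there is a Harish-Chandra module $\hat\pi$ with unique irreducible quotient $\pi$ such that, for every $\Ga$ and $q$,
$$
\dim H_\cusp^{d-q}(\Ga,\hat\pi^\mn)=\binom rq N_{\Ga,\cusp}(\pi),
$$
and $H_\cusp^{d-r}(\Ga,\hat\pi^\mn)\to H^{d-r}(\Ga,\hat\pi^\mn)$ is injective. Here $\hat\pi^\mn$ is the minimal globalization, that is, the space of analytic vectors.
\end{theorem}

Injectivity is proved by restricting to a single cusp and solving a Cauchy problem in the directions transversal to it. The argument adapts Kashiwara's proof of the Cauchy--Kovalevskaya theorem for systems \cite{Ka}. The solutions it produces are analogues of the Whittaker vectors of Goodman and Wallach \cite{GW}. Enlarged coefficient modules occur in rank one in \cite{BO1}, and the binomial coefficients have a $p$-adic counterpart in \cite{OS}.

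Several questions remain open. We do not decide (\ref{DH}) when $G$ is not quasi-split and all resonances have order at least two, nor the injectivity for $\pi^\omega$ itself when $\pi$ has a resonance. We show that $\pi'$ in Theorem \ref{sharp} can be cuspidal only for the groups of Section \ref{Klein}. Finally, one would like to describe $\tilde H^{d-r}_\cusp$ by conditions on cocycles. By Corollary \ref{par} it is not the parabolic cohomology.

\section{Kleinian groups}\label{Klein}
The group ${\rm SL}_2(\C)$ has exactly two irreducible Harish-Chandra modules with the infinitesimal character of the trivial one. They are $\C$ and the unitary principal series representation $\pi_0$ with $\sigma_1=1$ and $\nu=0$. The $(\g,K)$-cohomology of $\pi_0$ is one dimensional in degrees $1$ and $2$, and zero otherwise.

\begin{proposition}
Let $\Ga$ be cocompact in ${\rm SL}_2(\C)^r$ and $\pi=\pi_0\otimes\dots\otimes\pi_0$. Then $\dim H^{d-r}(\Ga,\pi^\omega)\ge N_\Ga(\pi)+1$, with equality if $r=1$.
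\end{proposition}

\prf Cuspidal and ordinary cohomology agree here. Apply Theorem \ref{formula} below. The trivial representation occurs once in $L^2(\Ga\bs G)$, and it contributes $\dim H^r(\g,K,\pi)=1$.
\qed

For ${\rm SO}_0(2n+1,1)$, $\sigma=(1,\dots,1)$ and $\nu=0$, the representation $\pi'$ constructed in Proposition \ref{one} is the one whose multiplicity in a torsion-free cocompact lattice is the Betti number $b_{n-1}(\Ga)$ \cite[VI.4]{BW}. This number can be positive for arithmetic $\Ga$ \cite{MR}, so (\ref{DH}) fails for these groups too. The rank one examples are implicit in \cite{BO1}.

\section{Arbitrary lattices}
Lie algebras are complexified unless a real form is named, $\g=\k\oplus\p$ is the Cartan decomposition, and $Z(\g)$ is the centre of $U(\g)$. We identify $\pi\in\hat G$ with its Harish-Chandra module and write $\Ext$ for $\Ext_{\g,K}$. Let $E$ be a Harish-Chandra module with dual $\tilde E$. The maximal globalization $\tilde E^\mx$ is a nuclear Fr\'echet space with strong dual $E^\mn$, and $\pi^\mn=\pi^\omega$ \cite{KS}. Put $F=L^2_\cusp(\Ga\bs G)^\infty$. As in \cite[Section 2]{DH} we have
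\begin{align*}
H^\bullet(\Ga,E^\mn)&=H^\bullet(\g,K,C^\infty(\Ga\bs G,E^\mn)),\\
H_\cusp^\bullet(\Ga,E^\mn)&=H^\bullet(\g,K,F\hat\otimes E^\mn).
\end{align*}
The first identity holds for any discrete subgroup, torsion being harmless over $\C$. By \cite[Theorem 3.1]{DH}, for every smooth Fr\'echet representation $F_1$ the natural map $F_1\hat\otimes\tilde E^\mx\to\Hom(E,F_1)$ induces an isomorphism
\begin{equation}\label{Gelfand}
H^\bullet(\g,K,F_1\hat\otimes\tilde E^\mx)\cong\Ext^\bullet(E,F_1).
\end{equation}

Let $\CA\subset F$ be the space of $K$-finite vectors in those isotypic components whose infinitesimal character occurs in $\tilde E$. It is a Harish-Chandra module of real analytic functions. The following is a form of the Poincar\'e duality of \cite{DH}.

\begin{proposition}\label{duality}
The map $H^{d-q}(\g,K,\CA\otimes E)\to H_\cusp^{d-q}(\Ga,E^\mn)$ is bijective, and both spaces have dimension
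$\sum_{\pi'\in\hat G}N_{\Ga,\cusp}(\pi')\dim\Ext^q(E,\pi')$.
\end{proposition}

\prf Let $z_i$ generate the annihilator of $E$ in $Z(\g)$. The element $\sum z_i^*z_i$ kills $E$. It is invertible on the $K$-finite vectors of $F$ orthogonal to the complex conjugate $\bar\CA$, because the Casimir operator has discrete spectrum on each $K$-isotype. Hence $\Ext^q(E,F)=\Ext^q(E,\bar\CA)$. This space has the stated finite dimension and is dual to $H^{d-q}(\g,K,\CA\otimes E)$ \cite[Chapter I]{BW}.

Let $Z$ be the dual of the Fr\'echet space $F\hat\otimes\tilde E^\mx$. The complex on the left of (\ref{Gelfand}), for $F_1=F$, has finite dimensional cohomology and therefore closed ranges. So $H^{d-q}(\g,K,Z)=\Ext^q(E,F)^*$. It remains to see that $F\hat\otimes E^\mn\subset Z$ induces an isomorphism in cohomology.

Let $\Pi$ be a properly supported $G$-invariant parametrix of the Laplacian on differential forms on $G/K$. Then $1-d\,d^*\Pi-d^*\Pi\,d$ is smoothing. These operators are convolutions with compactly supported matrix valued distributions on $G$, so they act compatibly on both complexes. It therefore suffices to show $\varphi\cdot u\in F\hat\otimes E^\mn$ for $\varphi\in C_c^\infty(G)$ and $u\in Z$. By nuclearity, $u=\sum\lambda_ia_i\otimes b_i$ with $\sum|\lambda_i|<\infty$ and equicontinuous sequences $a_i\in F'$, $b_i\in E^\mn$. Let $\cal D$ be the space of smooth functions supported in the support of $\varphi$. The functions $g\mapsto\varphi(g)gb_i$ are bounded in ${\cal D}\hat\otimes E^\mn$, and the maps $\psi\mapsto\psi\cdot a_i$ from $\cal D$ to $F$ are equicontinuous. Hence $\sum\lambda_i\varphi\cdot(a_i\otimes b_i)$ converges in $F\hat\otimes E^\mn$.
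\qed

We write $\pd E\le p$ if $\Ext^q(E,Y)=0$ for all $q>p$ and all Harish-Chandra modules $Y$.

\begin{lemma}\label{pd}
If $\pd E\le p$, then $H^j(\g,K,Y\otimes E)=0$ for $j<d-p$ and every $(\g,K)$-module $Y$.
\end{lemma}

\prf We may assume $Y$ finitely generated. Let $z_1,\dots,z_l$ generate the annihilator of $\tilde E$ in $Z(\g)$. Acting on $Y$, they induce zero on these cohomology groups. We use descending induction on $i$, for modules killed by powers of $z_1,\dots,z_i$. For $i=l$ the module $Y$ is admissible, and the cohomology is dual to $\Ext^{d-j}(E,\tilde Y)=0$. For $i<l$ let $Y_0\subset Y$ consist of the vectors killed by a power of $z=z_{i+1}$, and let $Y_1=Y/Y_0$. Since $z$ is injective on $Y_1$, the cohomology for $Y_1$ injects into that for $Y_1/zY_1$. The induction hypothesis applies to this module and to $Y_0$.
\qed

From reduction theory we need one fact \cite[Chapter 2]{OW}. There is a parabolic subgroup $Q$ with unipotent radical $N_Q$, whose $\theta$-stable Levi factor is a direct product $L\times A_Q$ with $A_Q\subset\exp\p$ central, such that
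$$
S=LN_Q\ \text{ contains }\ K_Q=K\cap Q,\qquad \Ga_Q=\Ga\cap S\ \text{ is cocompact in }S.
$$
For arithmetic $\Ga$ one takes a minimal rational parabolic subgroup, and for cocompact $\Ga$ one takes $Q=G$.

\section{Resonances}
In this section and the next, $\pi=\pi_{\sigma,\nu}$ is an irreducible unitary principal series representation. Let $\t\subset\m$ be a Cartan subalgebra, $W_\m$ the Weyl group of $\m$, and $\La=\La_\sigma+\nu\in(\t\oplus\a)^*$ the infinitesimal character of $\pi$. It is regular and integral for $\m$. Consider the following condition on a root $\beta$ of $(\g,\t\oplus\a)$:
\begin{equation}\label{root}
\beta|_\a\ne0,\qquad\langle\La,\beta^\vee\rangle\in\Z\smallsetminus\{0\},\qquad s_\beta\La\text{ is regular for }\m.
\end{equation}

\begin{proposition}\label{roots}
If $\beta$ satisfies {\rm(\ref{root})}, then $\pi$ has a resonance at the indivisible restricted root $\alpha$ proportional to $\beta|_\a$. If $\m$ is abelian, its order is $|\langle\La,\beta^\vee\rangle|$.
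\end{proposition}

\prf Since $\langle\La,\beta^\vee\rangle$ is real, $\langle\nu,\alpha\rangle=0$. We go through the possibilities for $\g^\alpha$, using standard coordinates in which the last one belongs to $\a$.

For $\so(2n,1)$ we have $\La=(\lambda_1,\dots,\lambda_{n-1},0)$. If $\beta=\pm e_n$, then $\langle\La,\beta^\vee\rangle=0$. If $\beta=\pm e_i\pm e_n$, then $s_\beta\La$ is orthogonal to the root $e_i$ of $\m$. So this case does not occur.

For $\so(2n+1,1)$ we have $\La=(\lambda_1,\dots,\lambda_n,0)$ with $\lambda_i=\sigma_i+n-i$, and $\beta=\pm e_i\pm e_{n+1}$. The reflection replaces $\lambda_i$ by $0$. So (\ref{root}) forces $\sigma_n\in\Z\smallsetminus\{0\}$. If $\m$ is abelian, then $n=1$, and the last assertion follows.

It remains to exclude $\mathfrak{su}(n,1)$, $\mathfrak{sp}(n,1)$ with $n\ge2$, and $\mathfrak f_{4(-20)}$. Here there is a root $\gamma$ which vanishes on $\t$ and restricts to $2\alpha$, so $\La\perp\gamma$. The root spaces of $\pm2\alpha$ generate an algebra $\so(2m,1)$. By the first case we may assume $\beta|_\a=\alpha$. All roots restricting to $\alpha$ have the length of $\gamma$ and pair to $1$ with $\gamma^\vee$. Suppose one of them, $\beta'$, is orthogonal to $\La$. Then so is $\beta''=\gamma-\beta'$, and $\langle\beta',\beta^\vee\rangle+\langle\beta'',\beta^\vee\rangle=1$. One of the two terms, say the first, equals $1$. Then $s_\beta\beta'=\beta'-\beta$ is a root of $\m$ orthogonal to $s_\beta\La$, a contradiction. The roots other than $\gamma$ restricting to $2\alpha$ differ from $\gamma$ by a root of $\m$. So $\pm\gamma$ are the only roots of $\g^\alpha$ orthogonal to $\La$. Moreover $\La$ is integral for $\g^\alpha$, since the coroot lattice of $\g^\alpha$ is generated by $\beta^\vee$, $\gamma^\vee$ and coroots of $\m$.

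Let $G^\alpha$ be the analytic subgroup of $\g^\alpha$. The group $M\cap G^\alpha$ is connected. By the Hecht--Schmid character identity \cite[Chapter XII]{Kn}, the principal series of $G^\alpha$ with parameter $\La$ is the sum of two inequivalent limits of discrete series. The group $M$ acts on $\g^\alpha$ by automorphisms which are inner for the complexification. For the three algebras at hand, and also for $\so(2n+1,1)$, such automorphisms are inner. So the principal series of the Levi subgroup $MAG^\alpha$ is reducible. We may conjugate $\alpha$ to a simple root, and induction in stages shows that $\pi$ is reducible, a contradiction.
\qed

For a Harish-Chandra module $Y$ consider the complex of $\C[\a^*]$-modules
$$
C_\bullet(Y)=\Hom_M(\sigma,\wedge^\bullet\n\otimes Y)\otimes\C_{-\rho_P}.
$$
Its homology is finite dimensional. Let $J_b(Y)$ be the generalized $\nu$-eigenspace in degree $b$. Shapiro's lemma gives
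\begin{equation}\label{Shapiro}
\Ext^q(Y,\pi)=\Ext^q_{\C[\a^*]}(C_\bullet(Y),\C_\nu).
\end{equation}
So there is a spectral sequence with $E_2^{a,b}=\Ext^a_{\C[\a^*]}(J_b(Y),\C_\nu)$ converging to $\Ext^{a+b}(Y,\pi)$. Frobenius reciprocity shows that $J_0(Y)=0$ if $Y$ is irreducible and $Y\not\cong\pi$.

\begin{proposition}\label{nonres}
If $\pi$ has no resonance, then $J_b(Y)=0$ for all $b>0$ and all Harish-Chandra modules $Y$. Consequently $\pd\pi\le r$, and $\Ext^\bullet(Y,\pi)=0$ for irreducible $Y\not\cong\pi$.
\end{proposition}

\prf Let $\La'$ be the $\m$-dominant element of $-W_\m\La$. By Proposition \ref{roots}, no root satisfies (\ref{root}) for $\La'$. Let $\Delta(\mu)$ be the generalized Verma module for $\m+\a+\n$ with highest weight $\mu-\rho$, and $L(\mu)$ its simple quotient. Jantzen's sum formula (\cite{J}, see \cite[Theorem 3.2]{X}) provides a decreasing filtration, with $\Delta(\mu)^1$ the maximal submodule, such that
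$$
\sum_{i>0}\ch\Delta(\mu)^i=\sum_\beta\pm\ch\Delta(\mu_\beta).
$$
Here $\beta$ runs through the roots of $\n$ for which $\langle\mu,\beta^\vee\rangle$ is a positive integer and $s_\beta\mu$ is $\m$-regular, and $\mu_\beta$ is the $\m$-dominant element of $W_\m s_\beta\mu$.

We claim that $L(\La')$ is not a composition factor of $\Delta(\mu)$ for $\mu\ne\La'$. Otherwise choose a counterexample with $\mu|_\a$ minimal. By the sum formula and minimality, $\mu_\beta=\La'$ for some $\beta$. Then a $W_\m$-conjugate of $\beta$ satisfies (\ref{root}) for $\La'$, which is impossible.

Next we show by induction on $b>0$ that the $(\m+\a)$-type of highest weight $\La'-\rho$ does not occur in $H^b(\n,X)$, for any $X$ of finite length with composition factors of the form $L(\mu)$. We may assume $X=L(\mu)$. The contragredient Verma module $\Delta(\mu)^\vee$ has no higher $\n$-cohomology. So $H^b(\n,L(\mu))$ is a quotient of $H^{b-1}(\n,\Delta(\mu)^\vee/L(\mu))$. For $b=1$ use the claim, and for $b>1$ the induction hypothesis.

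The Jacquet module $X=\varinjlim(Y/\n^kY)^*$ is of this kind, and $H^b(\n,X)=H_b(\n,Y)^*$ by the Artin--Rees lemma \cite[Section 2]{HS}. Hence $J_b(Y)=0$ for $b>0$. The spectral sequence gives the last assertion, and $\Ext^q(Y,\pi)=0$ for $q>r$. As $\tilde\pi$ has no resonance either, $\Ext^q(\pi,Y)=\Ext^q(\tilde Y,\tilde\pi)=0$ for $q>r$.
\qed

\section{The multiplicity formula}
For a parabolic subgroup $M'A'N'$, the \emph{exponents} of $H_b(\n',Y)$ are its generalized $\a'$-weights minus $\rho_{P'}$. We use two standard facts. For $b>0$ each exponent is an exponent of $H_0(\n',Y)$ plus a non-empty sum of roots of $\n'$ \cite[Proposition 2.32]{HS}. For tempered $Y$ the exponents of $H_0(\n',Y)$ have real part in the closed cone spanned by these roots \cite[Chapter VIII]{Kn}. Note also that $\dim\Ext^q(\pi,\pi')=\dim\Ext^q(\pi',\pi)$ for unitary $\pi'$, by duality and complex conjugation.

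\begin{theorem}\label{formula}
For every $\Ga$ and every $q$,
$$
\dim H_\cusp^{d-q}(\Ga,\pi^\omega)=\binom rq N_\Ga(\pi)+\sum_{\pi'}N_{\Ga,\cusp}(\pi')\dim\Ext^q(\pi',\pi),
$$
where $\pi'$ runs through the non-tempered elements of $\hat G$.
\end{theorem}

\prf As $\pi$ is tempered, $N_\Ga(\pi)=N_{\Ga,\cusp}(\pi)$ by \cite[Theorem 4.3]{W}. For tempered $\pi'$ the two facts give $J_b(\pi')=0$ for $b>0$. So $\Ext^\bullet(\pi',\pi)=0$ for tempered $\pi'\not\cong\pi$. By Proposition \ref{duality} it remains to show that $\Ext^q_{\C[\a^*]}(J_0(\pi),\C_\nu)$ has dimension $\binom rq$.

For a finite dimensional $\C[\a^*]$-module $B$ supported at $\nu$, let $I(B)$ be the normalized induction of $\sigma\otimes B$. All its composition factors are $\pi$, and $\Hom(\pi,I(B))=\Hom_{\C[\a^*]}(J_0(\pi),B)$. Let $\mu$ be a minimal $K$-type of $\pi$. It has multiplicity one, so $\Hom_K(\mu,I(B))=B$. Delorme's theorem \cite{De} says that $U(\g)^K$ acts on this space through a homomorphism onto $\C[\a^*]^{W_\sigma}$, where $W_\sigma$ is the stabilizer of $\sigma$ in the restricted Weyl group. Let $\cal I$ be the ideal of invariants vanishing at $\nu$.

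Restriction to $\mu$ embeds $\Hom(\pi,I(B))$ into the set of $v\in B$ with ${\cal I}v=0$. Conversely, such a $v\ne0$ generates a submodule of $I(B)$ whose $\mu$-multiplicity space is $U(\g)^Kv=\C v$. This submodule is therefore $\pi$. It follows that $J_0(\pi)$ is the localization of $\C[\a^*]/{\cal I}\C[\a^*]$ at $\nu$.

Since $\pi$ is irreducible, its Knapp--Stein $R$-group is trivial, so the stabilizer of $\nu$ in $W_\sigma$ is generated by reflections \cite[Chapter XIV]{Kn}. Thus $J_0(\pi)$ is the coinvariant algebra of a reflection group, and is defined by a regular sequence of length $r$. The Koszul complex gives the claim.
\qed

\begin{proposition}\label{one}
If $\pi$ has a resonance of order one, there is a non-tempered $\pi'\in\hat G$ with $\Ext^r(\pi',\pi)\ne0$.
\end{proposition}

\prf We may assume that the root $\alpha$ is simple. As $M$ acts on $G^\alpha$ by inner automorphisms, the Levi subgroup $MAG^\alpha$ is the product of $G^\alpha$ and its centralizer. Define $\sigma'$ by replacing $\sigma_n$ with $0$ and leaving the representation of the centralizer unchanged. For $G^\alpha$, the principal series $\pi_{\sigma',\alpha}$ lies at the end of the complementary series. It has the submodule $\pi_{\sigma,0}$, and the quotient is irreducible and unitary \cite[VI.4]{BW}. Inducing to $G$ we get an exact sequence
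$$
0\to\pi\to\pi_{\sigma',\nu+\alpha}\to Y\to0
$$
with $Y$ unitary of finite length. A non-zero map $\pi_{\sigma',\nu+\alpha}\to\pi$ would have an adjoint $\pi\to\pi_{\sigma',\nu-\alpha}$. This is impossible, because $\nu-\alpha$ is not an exponent of a tempered representation. So the sequence does not split and $\pi$ does not occur in $Y$. Some summand $\pi'\not\cong\pi$ of $Y$ thus has $\Ext^1(\pi',\pi)\ne0$. By the previous proof it is not tempered.

Localize $C_\bullet(\pi')$ at $\nu$ and replace it by a minimal complex of finite free modules. By (\ref{Shapiro}), the term of degree $q$ has rank $\dim\Ext^q(\pi',\pi)$. If the term of degree $r$ vanished, the terms of lower degree would form a non-zero direct summand of length less than $r$, with homology of finite length. Over a regular local ring of dimension $r$ such a complex is exact, by the acyclicity lemma. This contradicts minimality.
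\qed

\begin{proposition}\label{quasi}
Let $G$ be quasi-split and suppose that $\pi$ has no resonance of order one. Then $\Ext^\bullet(\pi,\pi')=0$ for every non-tempered $\pi'\in\hat G$.
\end{proposition}

\prf Here $\m=\t$, so by Proposition \ref{roots} no coroot takes the value $1$ on $\La$. If $\langle\La,\beta^\vee\rangle$ is real, it equals $\frac12\langle\La_\sigma,\beta^\vee+\theta\beta^\vee\rangle$. This lies in $\frac12\Z$ because $G$ is linear.

We may assume that $\pi'$ has infinitesimal character $\La$. By \cite[Theorem 16.10]{Kn}, it is induced from a unitary twist of an irreducible unitary module with real infinitesimal character. Davis and Mason-Brown \cite{DM} proved that such a module is cohomologically induced in the weakly good range from an irreducible unitary module of a proper Levi subgroup, unless all simple coroots take values in $[0,1]$ on its dominant infinitesimal character. Iterating, we reach a module $Y$ of a reductive subgroup whose simple coroots take only the values $0$ and $\frac12$. Each positive coroot is reached through coroots by adding simple ones, and the value $1$ does not occur. So no coroot of this subgroup takes a non-zero integer value.

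By the theorem of Speh and Vogan (\cite[Theorem 6.19]{SV}, \cite[Section 18]{ALTV}), a standard module can be reducible only if some coroot takes a non-zero integer value. Hence $Y$ is a standard module. Weakly good cohomological induction and unitary induction preserve the property of being induced from a tempered representation twisted by a character \cite[Chapter XI]{KV}. Thus $\pi'=\Ind_{P'}^G(\delta\otimes\nu')$ with $\delta$ tempered and ${\rm Re}\,\nu'\ne0$. Since $\pi'$ is irreducible, we may choose $P'$ so that $-{\rm Re}\,\nu'$ is dominant. Then $\nu'$ is not an exponent of any $H_b(\n',\pi)$, and Shapiro's lemma gives the claim.
\qed

\section{The Cauchy problem}
We return to $Q=SA_Q$ and $S=LN_Q$. Let $\tau$ be the right regular representation of $S$ on $L^2(\Ga_Q\bs S)$. Fix a $K_Q$-invariant norm on $\s$. For $\varrho,R>0$ put
$$
D=D(\varrho,R)=\{X+X':X\in\l,\ |X|\le\varrho,\ X'\in\n_Q,\ |X'|\le R\},
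$$
and for smooth $f$ let
$$
\|f\|_D=\sum_{k\ge0}\frac1{k!}\sup_{X_1,\dots,X_k\in D}\|X_1\cdots X_kf\|_{L^2}.
$$
From $(k+1)s^k(s'-s)\le s'^{k+1}$ we get
\begin{equation}\label{Cauchy}
\|Xf\|_{sD}\le\frac{\|f\|_{s'D}}{s'-s}\qquad(X\in D,\ 0<s<s').
\end{equation}
Let $\CT_{\varrho_0}$ be the Fr\'echet space of all $f$ with $\|f\|_{D(\varrho,R)}<\infty$ for all $\varrho<\varrho_0$ and all $R$. Let $\CT$ be the $(\s,K_Q)$-module of $K_Q$-finite vectors in $\bigcup_{\varrho_0>0}\CT_{\varrho_0}$. Its elements are analytic along $L$ and entire along $N_Q$.

\begin{lemma}\label{dense}
The space $\CT$ is dense in $L^2(\Ga_Q\bs S)$.
\end{lemma}

\prf The analytic vectors $f$ for $L$ are dense \cite{N}. Choose an $L$-stable grading $\n_Q=\bigoplus_{j\ge1}\n_j$ and a common multiple $e$ of the degrees. The function $p(\exp\sum X_j)=\sum|X_j|^{2e/j}$ on $N_Q$ is a weighted homogeneous polynomial, positive away from $1$. With normalizing constants $c_\epsilon$, the vectors
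$$
f_\epsilon=c_\epsilon\int_{N_Q}e^{-p(n)/\epsilon}\tau(n)f\,dn
$$
tend to $f$ as $\epsilon\to0$. Since $S$ is unimodular, for $n_0\in N_Q$ and $m\in L$ we have
$$
\tau(n_0m)f_\epsilon=c_\epsilon\int_{N_Q}e^{-p(m^{-1}n_0^{-1}nm)/\epsilon}\,\tau(n)\tau(m)f\,dn.
$$
Choose a neighbourhood $\Omega$ of $1$ in the complexification of $L$ on which $\tau(m)f$ is holomorphic and ${\rm Re}\,p(m^{-1}nm)\ge\frac12p(n)$. Inserting a complex $n_0^{-1}$ only adds terms of lower weighted degree in $n$. So the integral is holomorphic on $N_{Q,\C}\Omega$.

If $\varrho$ is small, then for every $R$ the products $\exp(t_1X_1)\cdots\exp(t_kX_k)$ with $X_i\in D(\varrho,R)$ and $|t_i|\le3/k$ stay in a compact subset of $N_{Q,\C}\Omega$ independent of $k$. Cauchy's inequality gives $\|X_1\cdots X_kf_\epsilon\|\le C(k/3)^k$, so $\|f_\epsilon\|_D<\infty$. Finally, the projections to $K_Q$-isotypes preserve $\CT_{\varrho_0}$.
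\qed

Let $\CT^*$ be the $K_Q$-finite algebraic dual of $\CT$. For a subspace $\a'\subset\a_Q$ let $\CO(\a')$ be the space of $K_Q$-finite entire functions from $\a'$ to some $\CT_{\varrho_0}$. Let $\CT^*[[\a']]$ be the space of $K_Q$-finite formal power series on $\a'$ with coefficients in $\CT^*$. Both are $(\s\oplus\a',K_Q)$-modules under
$$
(Xf)(z)=(e^{\ad z}X)f(z)\quad(X\in\s),\qquad Hf=\partial_Hf\quad(H\in\a').
$$
The rule $f(x\exp z)=f(z)(x)$ embeds $\CO(\a_Q)$ into $C^\infty(\Ga_Q\bs Q)$.

\begin{theorem}\label{CK}
Every Harish-Chandra module $E$ is finitely generated over $U(\s)$, and evaluation at $z=0$ induces isomorphisms
\begin{align*}
\Ext^\bullet_{\q,K_Q}(E,\CO(\a_Q))&\cong\Ext^\bullet_{\s,K_Q}(E,\CT),\\
H^\bullet(\q,K_Q,\CT^*[[\a_Q]]\otimes E)&\cong H^\bullet(\s,K_Q,\CT^*\otimes E).
\end{align*}
\end{theorem}

We remove one variable at a time. Let $\a''=\a'\oplus\C H$, $\b=\s\oplus\a'$ and $\b'=\s\oplus\a''$. Call a finitely generated $(\b',K_Q)$-module $Y$ \emph{tame} if $H^m\gr Y\subset\n_Q\gr Y$ for some $m$ and some good filtration. By the Nullstellensatz this is a condition on the characteristic variety. So it is independent of the filtration and passes to submodules.

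Let $V=V_0\oplus\dots\oplus V_{m-1}$ be a sum of finite dimensional $K_Q$-modules, put $V_m=0$, and let $\Phi:V\to(\C\oplus\b)\otimes V$ be a $K_Q$-map with
\begin{equation}\label{tri}
\Phi(V_i)\subset(\C\oplus\n_Q)\otimes V+(\l\oplus\a')\otimes V_{i+1}.
\end{equation}
Then $U(\b)\otimes_{U(\k_Q)}V$ is a $(\b',K_Q)$-module with $H(x\otimes v)=[H,x]\otimes v+x\Phi(v)$. We call it a \emph{Cauchy module}. It is tame by (\ref{tri}), and it is projective over $(\b,K_Q)$.

\begin{lemma}\label{quot}
Every tame module is a quotient of a Cauchy module.
\end{lemma}

\prf Take a $K_Q$-stable good filtration $Y_p$ and $m$ as in the definition. By the graded Nakayama lemma $\gr Y$ is finitely generated over $\Sym(\b)$. So $Y_{p+1}=Y_p+\b Y_p$ for $p\ge p_0$. Put $p_1=p_0+m-1$ and $V_i=H^iY_{p_1-i}$ for $0\le i<m$. Then $V_0=Y_{p_1}$ generates $Y$ over $U(\b)$, and
$$
HV_i\subset\b V_{i+1}+V_0\quad(i<m-1),\qquad HV_{m-1}\subset\n_QV_0+V_0.
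$$
Let $V$ be the external direct sum of the $V_i$. By complete reducibility the action of $H$ lifts to a $K_Q$-map $\Phi$ satisfying (\ref{tri}).
\qed

\begin{lemma}\label{step}
For tame $Y$, evaluation along $\a'$ induces isomorphisms
\begin{align*}
\Ext^\bullet_{\b',K_Q}(Y,\CO(\a''))&\cong\Ext^\bullet_{\b,K_Q}(Y,\CO(\a')),\\
H^\bullet(\b',K_Q,\CT^*[[\a'']]\otimes Y)&\cong H^\bullet(\b,K_Q,\CT^*[[\a']]\otimes Y).
\end{align*}
\end{lemma}

\prf The mapping cones of the two maps of standard complexes are exact functors of $Y$ and live in a fixed range of degrees. By Lemma \ref{quot} and dimension shifting, it suffices to treat a Cauchy module $Y$. Let $t$ be the coordinate along $H$. By the Hochschild--Serre sequence for $\b\subset\b'$, we must show that $H$ is surjective on the $(\b,K_Q)$-cohomology, and that setting $t=0$ maps its kernel bijectively to the right hand side.

In the formal case, projectivity shows that the $(\b,K_Q)$-cohomology lives in the top degree and equals $B[[t]]$, where $B$ is the right hand side. The algebra $\b$ acts $\C[[t]]$-linearly, so $H$ acts as $\partial_t$ plus a $\C[[t]]$-linear operator. The claim follows by recursion on the coefficients.

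In the holomorphic case the $(\b,K_Q)$-cohomology is $\Hom_{K_Q}(V,\CO(\a''))$, in degree zero. We must show that the problem
\begin{equation}\label{ode}
\partial_tf=\Phi(t)f+g,\qquad f|_{t=0}=f_0
\end{equation}
has a unique solution for all $g$ and $f_0$. Here $\Phi(t)$ is the first order operator on $\Hom(V,\CO(\a'))$ given by $\Phi$, with each $X\in\b$ replaced by $e^{t\ad H}X$. Uniqueness follows from the Taylor expansion in $t$, and implies $K_Q$-equivariance.

For existence we use Ovsyannikov's method. Let the data take values in $\CT_{\varrho_0}$. Fix $\varrho<\varrho_0$, $T>0$, and $s_1>1$ with $s_1\varrho<\varrho_0$. For $1\le s\le s_1$ consider the seminorms $\sup_{|z|\le sT}\|f(z)\|_{sD(\varrho,R)}$ on functions of $z\in\a'$. Let $|t|\le T$. By (\ref{Cauchy}) and Cauchy's inequality in $z$, the operator $e^{t\ad H}X$ has norm at most $c_X/(s'-s)$ from level $s'$ to level $s$. For $X\in\l\oplus\a'$ the constant $c_X$ is independent of $R$, because $\a_Q$ centralizes $X$. For $X\in\n_Q$ it is $O(1/R)$.

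Give the component $f|_{V_i}$ the weight $\delta^{-i}$. By (\ref{tri}), the terms of $\Phi(t)$ from $\l\oplus\a'$ then gain a factor $\delta$. Given $\kappa>0$, choose first $\delta$ small and then $R$ large. The resulting seminorms satisfy
$$
\|\Phi(t)f\|_s\le\Bigl(C+\frac\kappa{s'-s}\Bigr)\|f\|_{s'}\qquad(|t|\le T,\ 1\le s<s'\le s_1).
$$
Divide $[1,s_1]$ into $k$ equal parts. At level $1$, the $k$-th term of the Picard series of (\ref{ode}) is bounded by a constant times
$$
\frac{T^k}{k!}\Bigl(C+\frac{k\kappa}{s_1-1}\Bigr)^k.
$$
This is summable if $e\kappa T<s_1-1$. Since $\varrho<\varrho_0$ and $T$ are arbitrary and $R$ can be arbitrarily large, the series converges to an entire function with values in $\CT_{\varrho_0}$.
\qed

\noindent{\bf Proof of Theorem \ref{CK}:}
Let $E_0$ be a finite dimensional $K$-stable generating subspace. Since $\g=\q+\k$, we have $U_p(\g)E_0=U_p(\q)E_0$. For this filtration $\gr E$ is a finitely generated module over $\Sym(\g/\k)=\Sym(\q/\k_Q)$. It is supported on the nilpotent elements of $\p\cong\p^*$, because $E$ is $Z(\g)$-finite. An element of $\p$ orthogonal to $\n_Q$ lies in $\q\cap\p$, hence in the Levi factor $\l\oplus\a_Q$. If it is nilpotent, it is orthogonal to the central subspace $\a_Q$. So every $H\in\a_Q$ is nilpotent on $\gr E/\n_Q\gr E$. Therefore $\gr E$ is finitely generated over $\Sym(\s)$, and $E$ is tame for every choice of $\a'$ and $H$. Now apply Lemma \ref{step} along a complete flag in $\a_Q$.
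\qed

\section{Restriction to a cusp}
The injectivity statements of the introduction are special cases of the following theorem.

\begin{theorem}\label{inj}
Let $E$ be a Harish-Chandra module with $\pd E\le p$. Then the composite map
$$
H_\cusp^{d-p}(\Ga,E^\mn)\to H^{d-p}(\Ga,E^\mn)\to H^{d-p}(\Ga_Q,E^\mn)
$$
is injective.
\end{theorem}

Before giving the proof we note a consequence.

\begin{corollary}\label{par}
Let $\Ga$ be torsion-free, arithmetic and not cocompact, and let $\pd E\le p$. Then no non-zero class in $\tilde H_\cusp^{d-p}(\Ga,E^\mn)$ is parabolic.
\end{corollary}

Indeed, $\Ga_Q$ is the fundamental group of a closed face of the Borel--Serre boundary. So for these coefficients the first inclusion in \cite[Proposition 2.2]{DH} fails whenever this cuspidal cohomology is non-zero. For Fuchsian groups, compare \cite{BLZ}.

\medskip\noindent{\bf Proof of Theorem \ref{inj}:}
Put $j=d-p$ and $n=\dim\s/\k_Q$. By Proposition \ref{duality}, a non-zero cuspidal class comes from a non-zero class $c\in H^j(\g,K,\CA\otimes E)$. Let $c_S$ be its restriction to $S$, a class in $H^j(\s,K_Q,C^\infty(\Ga_Q\bs S)\otimes E)$. By Lemma \ref{dense}, integration embeds the $K_Q$-finite smooth functions on $\Ga_Q\bs S$ into $\CT^*$.

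We first show that $c_S$ remains non-zero in $H^j(\s,K_Q,\CT^*\otimes E)$. Taylor expansion along $A_Q$ gives a $(\q,K_Q)$-map $\CA\to\CT^*[[\a_Q]]$. Let $Y$ be the $(\g,K)$-module coinduced from $\CT^*[[\a_Q]]$, and $\CA\to Y$ the adjoint map. Its kernel is a $\g$-stable space of analytic functions vanishing on $S$, so it is zero. By Lemma \ref{pd} we have $H^{j-1}(\g,K,(Y/\CA)\otimes E)=0$. Hence $c$ is non-zero in $H^j(\g,K,Y\otimes E)$. As a $K$-module, $Y$ is induced from $K_Q$, and $\g/\k=\q/\k_Q$. Frobenius reciprocity and Theorem \ref{CK} therefore give
$$
H^j(\g,K,Y\otimes E)\cong H^j(\q,K_Q,\CT^*[[\a_Q]]\otimes E)\cong H^j(\s,K_Q,\CT^*\otimes E),
$$
and these maps send $c$ to $c_S$.

The group $S$ is unimodular, and $K_Q$ acts trivially on $\wedge^n(\s/\k_Q)$ because $K$ is connected. So the wedge product defines a map
$$
H^j(\s,K_Q,\CT^*\otimes E)\to\Ext^{n-j}_{\s,K_Q}(E,\CT)^*.
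$$
It is bijective, in all degrees, when $E$ is replaced by $U(\s)\otimes_{U(\k_Q)}V$ with $V$ finite dimensional. By dimension shifting it is bijective for all finitely generated modules, in particular for $E$. Thus some $\psi\in\Ext^{n-j}_{\s,K_Q}(E,\CT)$ pairs non-trivially with $c_S$.

By Theorem \ref{CK}, $\psi$ extends to a class with values in $\CO(\a_Q)$. This gives an element of
\begin{align*}
\Ext^{n-j}_{\q,K_Q}(E,C^\infty(\Ga_Q\bs Q))&=\Ext^{n-j}(E,C^\infty(\Ga_Q\bs G))\\
&=H^{n-j}(\g,K,C^\infty(\Ga_Q\bs G,\tilde E^\mx)),
\end{align*}
where we have used $G=QK$ and (\ref{Gelfand}). Let $\Psi$ be a cocycle in the last complex representing it. The duality of $E^\mn$ and $\tilde E^\mx$, followed by integration over the compact manifold $\Ga_Q\bs S$, is an $S$-invariant pairing. So the functional
$$
\eta\mapsto\int_{\Ga_Q\bs S}\langle\eta|_S\wedge\Psi|_S\rangle
$$
vanishes on the coboundaries in $C^j(\g,K,C^\infty(\Ga_Q\bs G,E^\mn))$. On $c$ it takes the value $\langle c_S,\psi\rangle\ne0$. Hence $c$ is non-zero in $H^j(\Ga_Q,E^\mn)$.
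\qed

We now deduce the theorems of the introduction. Theorem \ref{main} follows from Proposition \ref{nonres} and Theorems \ref{formula} and \ref{inj}. The case $\g^\alpha\cong\so(2n+1,1)$ occurs exactly when $\alpha$ has even multiplicity and $2\alpha$ is not a root. By the tables of restricted roots, the simple groups without such a root are those listed in Theorem \ref{list}, which is therefore proved.

Theorem \ref{sharp} follows from Theorem \ref{formula} and Propositions \ref{one} and \ref{quasi}, except for the existence statement. For this choose $\sigma$ with $\sigma_n=1$ and $\nu$ generic in $\alpha^\perp$. The stabilizer of $\nu$ in the Weyl group is $\{1,s_\alpha\}$, and $s_\alpha$ changes the sign of $\sigma_n$. So $\pi_{\sigma,\nu}$ is irreducible by Bruhat's theorem.

\medskip\noindent{\bf Proof of Theorem \ref{all}:}
The ring $\C[\a]$ is finite over the restrictions of the invariant polynomials on $\g$. So there are $r$ homogeneous invariants whose only common zero on $\a$ is $0$. Their zero set in $\p$ is the nilpotent cone, which has codimension $r$ \cite{KR}. Hence they form a regular sequence in $\Sym(\p)$. Choose $z_1,\dots,z_r\in Z(\g)$ with these symbols, and adjust their constant terms so that they annihilate $\pi$.

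Let $\mu$ be a $K$-type of $\pi$, let $\CP=U(\g)\otimes_{U(\k)}\mu$ and $X=\CP/\sum z_i\CP$. Since $\gr\CP=\Sym(\p)\otimes\mu$, the Koszul complex $\wedge^\bullet\C^r\otimes\CP$ is a projective resolution of $X$, so $\pd X\le r$. The module $X$ is admissible, because each $K$-isotype of $\Sym(\p)$ is finite over the polynomial ring in the symbols. It is projective among the modules killed by the $z_i$, and it maps onto $\pi$. Let $\hat\pi$ be an indecomposable direct summand mapping onto $\pi$. As an indecomposable projective of finite length, it has $\pi$ as its unique irreducible quotient. Also $\pd\hat\pi\le r$.

Let $\pi'\in\hat G$. If some $z_i$ does not kill $\pi'$, then $\Ext^\bullet(\hat\pi,\pi')=0$. Otherwise the Koszul complex gives
$$
\Ext^q(X,\pi')=(\wedge^q\C^r)^*\otimes\Hom(X,\pi').
$$
Every endomorphism of $X$ lifts to $\CP$, where it commutes with the $z_i$. So this identity is compatible with direct summands. Thus $\Ext^q(\hat\pi,\pi')$ has dimension $\binom rq$ if $\pi'\cong\pi$, and vanishes otherwise. Proposition \ref{duality} and Theorem \ref{inj} complete the proof.
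\qed

\end{document}
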